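\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\oP{\overline\Phi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Noise stability and optimal lower deviation estimates in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paouris, Tikhomirov and Valettas bounded the Gaussian probability $\P\{f(G)\le\delta\,\E f(G)\}$, for convex positively homogeneous $f$ and $\delta<1/2$, in terms of the variance of $f$ and the $L^1$-norms of its partial derivatives. We find the best bound in these parameters, for all their possible values and all $0<\delta<1$, up to a universal factor in the logarithm of the probability. This gives the sharp exponent in their theorem and answers their question about its dependence on $\delta$. We also compare the lower tail of a $1$-unconditional norm in the $w^{1,1}$-position with that of $\|G\|_\infty$ at the same level $\delta$. The proofs combine Caffarelli's contraction theorem with Borell's noise stability theorem.
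\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a standard Gaussian vector in $\R^n$ and let $g$ be a standard normal variable. Gaussian concentration gives the same bound for the two tails of a Lipschitz function, but the lower tail of a convex function is often much lighter. The model case is the $\ell_\infty$-norm. It exceeds twice its mean with polynomially small probability, while for fixed $\delta\in(0,1)$,
\[
\P\{\|G\|_\infty\le\delta\,\E\|G\|_\infty\}=\P\{|g|\le\delta\,\E\|G\|_\infty\}^n=\exp\big(-n^{1-\delta^2+o(1)}\big).
\]

Call $f:\R^n\to[0,\infty)$ \emph{sublinear} if it is convex, positively homogeneous and not identically zero, and set
\[
\beta(f)=\frac{\Var f(G)}{(\E f(G))^2},\qquad
L(f)=\frac{\sum_{i}(\E|\partial_if(G)|)^2}{(\E f(G))^2}.
\]
Let $\beta\ge\beta(f)$ and $L\ge L(f)$. Paouris and Valettas \cite{PV} proved that every convex $F$ with finite variance satisfies\footnote{The letters $c,C,c_1,\dots$ denote positive universal constants, and $\asymp$ means equality up to such constants.}
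\begin{equation}\label{eq:PV}
\P\big\{F(G)\le\E F(G)-t\sqrt{\Var F(G)}\big\}\le e^{-ct^2},\qquad t>0,
\end{equation}
provided $F$ is not constant; see also \cite[Theorem 2.2]{PTV}. For $\|\cdot\|_\infty$ this gives only $\exp(-c\log^2n)$. Paouris, Tikhomirov and Valettas \cite[Theorem 1.1]{PTV} introduced the parameter $L$ and showed by hypercontractivity that
\begin{equation}\label{eq:PTV}
\P\{f(G)\le\delta\,\E f(G)\}\le\exp\big(-c\delta^2\beta^{-\omega(\delta)}L^{-(1-\omega(\delta))}\big),\qquad 0<\delta<1/2,
\end{equation}
with $\omega(\delta)\asymp\delta$. They obtained an exponent of order $\delta^2$ after replacing the variance by the larger quantity $\E|\nabla f(G)|^2$. In their proof this exponent is asymptotic to $32\delta^2$ at zero and tends to $1$ as $\delta\to1/2$. They asked whether \eqref{eq:PTV} itself holds with $\omega(\delta)\asymp\delta^2$.

We determine the best estimate that can be given in terms of $\beta$, $L$ and $\delta$. Define a level $s$, an effective dimension $N$ and a factor $\theta$ by
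\begin{equation}\label{eq:sN}
s=\min\Big\{t\ge1:\ \frac{e^{t^2/2}}{t}\ge\frac\beta L\Big\},\qquad
N=\frac{e^{s^2/2}}{\beta s^3},\qquad
\theta=\min\{1,(1-\delta)s^2\}.
\end{equation}
Thus $s^2\asymp\log(e+\beta/L)$, and $N\ge1/(Ls^2)$, with equality when $s>1$.

\begin{theorem}[Lower deviations]\label{thm:main}
Let $f$ be sublinear, with $\beta(f)\le\beta$ and $L(f)\le L$, and let $0<\delta<1$.
\begin{enumerate}
\item We have
\[
\P\{f(G)\le\delta\,\E f(G)\}\le\P\{g\le\delta s\}^{c\theta^2N}.
\]
\item If $f$ is a seminorm, then
\[
\P\{f(G)\le\delta\,\E f(G)\}\le\P\{|g|\le\delta s\}^{c\theta^2N}.
\]
\end{enumerate}
\end{theorem}

No constant multiplies $\delta$ on the right-hand side. When $\beta\ge2L$ and $\delta\le1-s^{-2}$, the first assertion reads
\[
-\log\P\{f(G)\le\delta\,\E f(G)\}\ge
\frac{c}{s^{2+\delta^2}(1+\delta s)}\Big(\frac1\beta\Big)^{\delta^2}\Big(\frac1L\Big)^{1-\delta^2}.
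\]
The following slightly weaker form has no logarithmic factors.

\begin{corollary}\label{cor:main}
Under the same assumptions, for all $0<\delta<\rho\le1$,
\[
\P\{f(G)\le\delta\,\E f(G)\}\le\exp\big(-c(\rho-\delta)^2\beta^{-\rho^2}L^{-(1-\rho^2)}\big).
\]
\end{corollary}

The choice $\rho=2\delta$ answers the question of \cite{PTV} affirmatively, and the corollary contains both parts of \cite[Theorem 1.1]{PTV}. The $\ell_\infty$-norm shows that $\rho^2$ cannot be replaced by $\delta^2$, even with a prefactor depending on $\delta$. In fact Theorem \ref{thm:main} is optimal, logarithmic factors included, at every value of the parameters that can occur.

\begin{theorem}[Optimality]\label{thm:opt}
Let $f$ be sublinear, and define $s,N,\theta$ using $\beta=\beta(f)$ and $L=L(f)$. There are a sublinear function $f_1$ and a norm $f_2$, on Euclidean spaces of dimension $\asymp N$, such that $\beta(f_j)\le\beta$, $L(f_j)\le L$ and, for all $0<\delta<1$,
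\[
\P\{f_1(G)\le\delta\,\E f_1(G)\}\ge c\,\P\{g\le\delta s\}^{C\theta^2N},\qquad
\P\{f_2(G)\le\delta\,\E f_2(G)\}\ge c\,\P\{|g|\le\delta s\}^{C\theta^2N}.
\]
\end{theorem}

We turn to bounds in terms of the dimension. A norm is $1$-unconditional if it is invariant under sign changes of the coordinates. Such a norm is in the \emph{$w^{1,1}$-position}, the \emph{position of minimal $M$} or the \emph{$\ell$-position} if, respectively, $\E|\partial_i\|G\||$, $\E[G_i\partial_i\|G\|]$ or $\E[\|G\|G_i\partial_i\|G\|]$ does not depend on $i$. The first position comes from \cite{PVd}, where it is shown that every smooth norm has a diagonal image in it. For these three positions, \cite[Theorems 1.2 and 1.3]{PTV} give the bounds $2\exp(-cn^{1-C\delta^2})$ for $\delta\le1/2$ and $3\exp(-n^{c(1-\delta)})$ for $\delta>1/2$. We obtain the exact power of $n$, and in the first position the exact order of the exponent.

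\begin{theorem}[Unconditional norms]\label{thm:unc}
Let $\|\cdot\|$ be a $1$-unconditional norm on $\R^n$, $n\ge2$, and let $0<\delta<1$.
\begin{enumerate}
\item In the $w^{1,1}$-position,
\[
\P\{\|G\|\le\delta\,\E\|G\|\}\le2\,\P\{\|G\|_\infty\le\delta\,\E\|G\|_\infty\}^{c}.
\]
\item In the position of minimal $M$ or the $\ell$-position,
\[
\P\{\|G\|\le\delta\,\E\|G\|\}\le2\exp\big(-c(n/\log^{3/2}n)^{1-\delta^2}\big).
\]
\end{enumerate}
\end{theorem}

For fixed $\delta$ the exponent for $\|\cdot\|_\infty$ has order $(n/\log^{1/2}n)^{1-\delta^2}$, so a logarithmic gap remains in the second assertion. The choice of a position for an arbitrary norm is not treated here.

The argument runs as follows. We transport the Gaussian measure onto the sublevel set of $f$ by Caffarelli's contraction, and pair the transport map with a smoothed gradient of $f$. A covariance formula turns the pairing into the trace of a product of two positive semidefinite matrices. An elementary inequality splits this trace into $n$ nonnegative scalar terms. Each term is controlled by the \emph{quantiles} of the Ornstein--Uhlenbeck resolvent kernel, and Borell's theorem bounds these with no loss in the exponent.

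The smoothing of $f$ comes from \cite{PTV}. Caffarelli's theorem was combined with the Ornstein--Uhlenbeck semigroup by Harg\'e \cite{H}, for an inequality in the opposite direction. Tanguy \cite{Ta} used coordinatewise transport to study left tails of maxima. Mourtada \cite{Mo} recently characterized Gaussian small ball probabilities by local widths and covering numbers. His estimates involve other parameters and hold up to a constant factor in the radius.

Section 2 contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Theorems \ref{thm:opt} and \ref{thm:unc} are proved in Sections 3 and 4.

\section{Lower deviations through transport and noise stability}

We write $\gamma_n$ for the law of $G$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{L^p}$ for the norm of $L^p(\gamma_n)$. The exponent conjugate to $q$ is $q'$.

\subsection{Gaussian tails}
Let $\Phi$ be the distribution function of $g$, let $\oP=1-\Phi$, and let $h=-(\log\oP)'$. The function $h$ is increasing on $\R$, and $\max\{t,1/2\}\le h(t)\le1+t$ for $t\ge0$. Hence, for $0\le a\le b$,
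\begin{equation}\label{eq:tail}
-\log\Phi(a)\asymp\oP(a)\asymp\frac{e^{-a^2/2}}{1+a},\qquad
e^{a(b-a)}\le\frac{\oP(a)}{\oP(b)}\le e^{(1+b)(b-a)}.
\end{equation}
The quantity $-\log\P\{|g|\le a\}$ has order $\oP(a)$ when $a$ is bounded away from zero, and order $\log(1/a)$ when $a\le1/8$.

\subsection{The Ornstein--Uhlenbeck resolvent}
Let $Z$ be an independent copy of $G$, and put $T_rw(x)=\E w(rx+\sqrt{1-r^2}Z)$ for $0<r<1$. Then $T_rT_{r'}=T_{rr'}$. The formula $\nabla T_rw(x)=r(1-r^2)^{-1/2}\,\E[Zw(rx+\sqrt{1-r^2}Z)]$ and H\"older's inequality, applied in each direction, give
\begin{equation}\label{eq:grad}
\big\||\nabla T_rw|\big\|_{L^{q'}}\le\sqrt{q/(1-r^2)}\;\|w\|_{L^{q'}},\qquad q\ge2.
\end{equation}

Let $R$ be uniform on $[0,1]$ and independent of $(G,Z)$, and set
\[
(U,V)=\big(G,\ RG+\sqrt{1-R^2}\,Z\big).
\]
Both $U$ and $V$ have law $\gamma_n$. For Lipschitz $\phi,\psi$ we have the covariance formula (see \cite{BGH})
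\begin{equation}\label{eq:cov}
\Cov(\phi(G),\psi(G))=\E\langle\nabla\phi(U),\nabla\psi(V)\rangle.
\end{equation}
Borell's theorem \cite{B} states that, among sets $A,B$ of prescribed Gaussian measures, $\int_AT_r\mathbf 1_B\,d\gamma_n$ is largest for nested half-spaces. Averaging over $r$, we see that if $\gamma_n(A)=\oP(b)$ and $\gamma_n(B)\le\oP(a)$, then
\begin{equation}\label{eq:borell}
\P\{U\in A,\ V\notin B\}\ge\P\{U_1>b,\ V_1\le a\}.
\end{equation}

\subsection{Transport onto a convex set}
Let $K$ be closed and convex, with $\gamma_n(K)=e^{-d}>0$. Let $S:\R^n\to K$ be the Brenier map from $\gamma_n$ to $\gamma_n(\,\cdot\mid K)$. By Caffarelli's theorem \cite{C}, $S$ is the $1$-Lipschitz gradient of a convex function. Thus $\Gamma=\nabla S$ is symmetric and $0\preceq\Gamma\preceq I$ almost everywhere. The change of variables formula, valid almost everywhere \cite{Mc}, reads $d=\frac12|S(x)|^2-\frac12|x|^2-\log\det\Gamma(x)$. Integrating by parts, as in \cite{CE}, we get
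\begin{equation}\label{eq:ent}
d=\tfrac12\E|S(G)-G|^2+\E\tr(\Gamma-I-\log\Gamma)(G).
\end{equation}
Since $\lambda-1-\log\lambda\ge(1-\lambda)^2/2$ on $(0,1]$, it follows that
\begin{equation}\label{eq:ent2}
|\E S(G)|^2\le2d,\qquad\E\|I-\Gamma(G)\|_{\rm HS}^2\le2d.
\end{equation}

Let $F$ be convex and Lipschitz, and let $0<r<1$. Put
\[
m(F)=\E\langle G,\nabla F(G)\rangle,\qquad v=T_r\nabla F,\qquad M=\nabla v.
\]
As $v=r^{-1}\nabla T_rF$ and $T_rF$ is convex, $M$ is symmetric and positive semidefinite. Also $\E\tr M(G)=\E\langle G,v(G)\rangle=r\,m(F)$. If $F$ is sublinear, then $m(F)=\E F(G)$ by Euler's identity.

Set $Y=rG+\sqrt{1-r^2}Z$ and take expectations in $F(S(G))\ge F(Y)+\langle\nabla F(Y),S(G)-Y\rangle$. This gives
\begin{equation}\label{eq:convex}
\E F(S(G))\ge\E F(G)-m(F)+\E\langle v(G),S(G)\rangle.
\end{equation}
By \eqref{eq:cov}, the last term is
\begin{equation}\label{eq:pair}
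\E\langle v(G),S(G)\rangle=\langle\E\nabla F(G),\E S(G)\rangle+\E\tr[M(U)\Gamma(V)].
\end{equation}

\subsection{From noise stability to a trace estimate}
The main step is a lower bound for the trace in \eqref{eq:pair}.

\begin{proposition}\label{prop:key}
Let $s\ge10$ and $N>0$. Let $F$ be convex and Lipschitz, with
\begin{equation}\label{eq:hyp}
m(F)\le1,\qquad\sum_i\|\partial_iF\|_{L^1}^2\le\frac1{Ns^2},\qquad\Var F(G)\le\frac{e^{s^2/2}}{Ns^3}.
\end{equation}
Let $1\le t\le s-16/s$ and $\sigma=1-1/(2t^2)$, and define $v,M$ using $r=\sigma^2$. If $\Pi$ is a measurable field of symmetric matrices with $0\preceq\Pi\preceq I$, and $D=\E\|I-\Pi(G)\|_{\rm HS}^2$, then
\begin{equation}\label{eq:key1}
s\,\E\tr[M(U)\Pi(V)]\ge t\,m(F)-\frac1t\bigg(1+C\sqrt{\frac{D}{N\oP(t)}}\bigg).
\end{equation}
Moreover, for $K$, $d$ and $S$ as above,
\begin{equation}\label{eq:key2}
s\,\E\langle v(G),S(G)\rangle\ge t\,m(F)-\frac1t\bigg(1+C\sqrt{\frac{d}{N\oP(t)}}\bigg).
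\end{equation}
\end{proposition}

We need two lemmas. The first is the source of the sharp exponent.

\begin{lemma}\label{lem:set}
Let $0<u<1$ and $y\ge3$ satisfy $(1-u)y^2\ge4$. If $\gamma_n(B)\le\oP(uy)$, then the set
\[
A=\{x:\ \P(V\notin B\mid U=x)\le u\}
\]
satisfies $\gamma_n(A)\le C\oP(y)$.
\end{lemma}

\begin{proof}
Put $a=uy$ and $b=y-4/y$. Then $b\ge a$, and $b\ge5y/9$ implies $b+2/b<y$. By \eqref{eq:tail} it suffices to prove $\gamma_n(A)<\oP(b)$. Suppose not, and apply \eqref{eq:borell} to a subset of $A$ of measure $\oP(b)$. Together with \eqref{eq:cov} in dimension one, this gives
\[
u\oP(b)\ge\P\{U_1>b,\ V_1\le a\}=\Cov\big((g-b)_+,\min\{g,a\}\big)\ge a\,\E(g-b)_+.
\]
The last step holds because $\min\{g,a\}=a$ on $\{g>b\}$ and $\E\min\{g,a\}\le0$. Integration by parts yields
\[
0\le\E(g-b)_+^3=(b^2+2)\,\E(g-b)_+-b\,\oP(b).
\]
Hence $u\ge a/(b+2/b)>a/y=u$, a contradiction.
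\end{proof}

\begin{lemma}\label{lem:fun}
Let $s\ge10$ and $0<\rho\le1-16/s^2$. Put $p=\oP(s)$ and $q=64/\rho^2$. For nonnegative $\eta,\xi,\zeta\in L^2(\gamma_n)$,
\[
\E\big(\eta(U)-\xi(U)\zeta(V)\big)_+\ge\rho\,\E\eta(G)-
\frac{C\|\zeta\|_{L^2}}{\rho s^2\sqrt{\oP(\rho s)}}\Big(p^{1/q}\|\xi\|_{L^{q'}}+p^{1/2}\|\xi\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
After rescaling $\xi$ and $\zeta$ we may assume $\|\zeta\|_{L^2}=1$. Consider the conditional quantiles
\[
Q_u(x)=\inf\{\lambda\ge0:\ \P(\zeta(V)\le\lambda\mid U=x)\ge u\},\qquad0<u<1.
\]
They are nondecreasing in $u$. The left-hand side in the lemma therefore equals
\begin{equation}\label{eq:quant}
\int_0^1\E(\eta-\xi Q_u)_+(G)\,du\ge\rho\,\E\eta(G)-2\int_{\rho/2}^\rho\E[\xi(G)Q_u(G)]\,du.
\end{equation}
Fix $u\in[\rho/2,\rho]$. Lemma \ref{lem:set}, with $B=\{\zeta>\lambda\}$, shows that for $y\ge s/2$,
\begin{equation}\label{eq:imp}
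\gamma_n\{\zeta>\lambda\}\le\oP(uy)\quad\Longrightarrow\quad\gamma_n\{Q_u>\lambda\}\le C\oP(y).
\end{equation}
By Markov's inequality the premise holds for $\lambda\ge\lambda(y):=\oP(uy)^{-1/2}$. We split $Q_u$ at the height $\kappa_u=\lambda(s)$.

\smallskip\noindent\emph{Above $\kappa_u$.}
If $\lambda\ge\kappa_u$, then $\gamma_n\{\zeta>\lambda\}=\oP(uy)$ for some $y\in[s,\infty]$. The ratio $\oP(y)/\oP(uy)$ decreases in $y$, since $h(y)\ge uh(uy)$. Thus \eqref{eq:imp} gives $\gamma_n\{Q_u>\lambda\}\le Cp\kappa_u^2\,\gamma_n\{\zeta>\lambda\}$. Integrating in $\lambda$, we find
\begin{equation}\label{eq:above}
\|(Q_u-\kappa_u)_+\|_{L^2}\le Cp^{1/2}\kappa_u.
\end{equation}

\smallskip\noindent\emph{Below $\kappa_u$.}
For $y\ge1$ we have
\[
(\log\lambda)'(y)=\frac u2h(uy)\ge\frac{u^2y}2\ge\frac{\rho^2}{16}h(y)=\frac4qh(y).
\]
So $\lambda(y)^{q/4}\oP(y)$ is nondecreasing, and $\oP(y)\le p(\kappa_u/\lambda(y))^{q/4}$ for $s/2\le y\le s$. By \eqref{eq:imp},
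\[
\gamma_n\{Q_u>\lambda\}\le Cp\,(\kappa_u/\lambda)^{q/2}
\]
for $\lambda(s/2)\le\lambda\le\kappa_u$. The same bound holds trivially for $0<\lambda<\lambda(s/2)$, because there $p(\kappa_u/\lambda)^{q/2}\ge\oP(s/2)^2/\oP(s)\ge c$. Integrating against $q\lambda^{q-1}d\lambda$, we find
\begin{equation}\label{eq:below}
\|\min\{Q_u,\kappa_u\}\|_{L^q}\le Cp^{1/q}\kappa_u.
\end{equation}

\smallskip
H\"older's inequality, \eqref{eq:above} and \eqref{eq:below} give
\[
\E[\xi(G)Q_u(G)]\le C\kappa_u\big(p^{1/q}\|\xi\|_{L^{q'}}+p^{1/2}\|\xi\|_{L^2}\big).
\]
Finally, $\frac{d}{du}\log\kappa_u=\frac s2h(us)\ge\rho s^2/4$ on $[\rho/2,\rho]$. Hence $\int_{\rho/2}^\rho\kappa_u\,du\le4\kappa_\rho/(\rho s^2)$, and the lemma follows from \eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\rho=t/s$, and let $p,q$ be as in Lemma \ref{lem:fun}. Since $\Pi^2\preceq\Pi$ and $M\succeq0$, we have $\tr(M\Pi)\ge\sum_i\langle M\Pi e_i,\Pi e_i\rangle$. The $i$th term is nonnegative. With $z_i=e_i-\Pi e_i$ it equals $M_{ii}-2\langle Me_i,z_i\rangle+\langle Mz_i,z_i\rangle$. Therefore
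\begin{equation}\label{eq:split}
\tr[M(U)\Pi(V)]\ge\sum_i\big(M_{ii}(U)-\xi_i(U)\zeta_i(V)\big)_+,
\qquad\xi_i=2|Me_i|,\quad\zeta_i=|z_i|.
\end{equation}
Note that $\sum_i\|\zeta_i\|_{L^2}^2=D$.

To estimate $\xi_i$, let $w_i=T_\sigma\partial_iF$, so that $Me_i=\nabla T_\sigma w_i$. We have $\|w_i\|_{L^1}\le\|\partial_iF\|_{L^1}$. If $F=\sum_jF_j$ is the Hermite expansion of $F$ by degree, then
\[
\sum_i\|w_i\|_{L^2}^2=\sum_{j\ge1}j\sigma^{2(j-1)}\|F_j\|_{L^2}^2\le\frac{\Var F(G)}{1-\sigma^2}\le2s^2\Var F(G).
\]
Put $b_i=\max\{\|w_i\|_{L^1},\,p^{1/2}\|w_i\|_{L^2}\}$. Since $p\le e^{-s^2/2}/s$, the assumptions \eqref{eq:hyp} give $\sum_ib_i^2\le3/(Ns^2)$. For $k\in\{2,q\}$, inequality \eqref{eq:grad} and H\"older's inequality yield
\[
p^{1/k}\|\xi_i\|_{L^{k'}}\le2t\sqrt{2k}\;p^{1/k}\|w_i\|_{L^1}^{1-2/k}\|w_i\|_{L^2}^{2/k}\le Csb_i,
\]
because $t\sqrt q=8s$. Apply Lemma \ref{lem:fun} to each term of \eqref{eq:split} and sum by the Cauchy--Schwarz inequality:
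\[
\E\tr[M(U)\Pi(V)]\ge\rho\sigma^2m(F)-\frac{C}{ts}\sqrt{\frac{D}{N\oP(t)}}.
\]
As $\sigma^2\ge1-t^{-2}$ and $0\le m(F)\le1$, this proves \eqref{eq:key1}.

For \eqref{eq:key2}, take $\Pi=\Gamma$, so that $D\le2d$ by \eqref{eq:ent2}. The first term on the right of \eqref{eq:pair} has absolute value at most $s^{-1}\sqrt{2d/N}$. It is absorbed in the error term because $t^2\oP(t)\le1$.
\end{proof}

\subsection{From the trace estimate to lower deviations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\E f(G)=1$. Let $K=\{f\le\delta\}$ and $d=-\log\gamma_n(K)$; we may assume $d<\infty$. By \eqref{eq:convex}, for every $r\in(0,1)$,
\begin{equation}\label{eq:start}
\delta\ge\E\langle v(G),S(G)\rangle.
\end{equation}

(1) We must show $d\ge c\theta^2N\oP(\delta s)$. If $s<10$ or $(1-\delta)s^2<20$, then $\oP(\delta s)\le Ce^{-s^2/2}/s$. Hence $\theta^2N\oP(\delta s)\le C(1-\delta)^2/\beta$, and \eqref{eq:PV} applies.

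Otherwise $N=1/(Ls^2)$ and $f$ satisfies \eqref{eq:hyp}. Let $t\ge\sqrt2$ solve $t-2/t=\delta s$. Since $\delta s\le s-20/s$ and $s-16/s\ge s/2$, we have $t\le s-16/s$. By \eqref{eq:start} and \eqref{eq:key2},
\[
t-\frac2t\ge t-\frac1t\bigg(1+C\sqrt{\frac d{N\oP(t)}}\bigg).
\]
Thus $d\ge cN\oP(t)$, and $\oP(t)\ge e^{-4}\oP(\delta s)$ by \eqref{eq:tail}.

(2) For $\delta s\ge1/8$ the assertion follows from (1). Assume $\varepsilon:=4\delta s<1/2$. Let $\Pi$ be the spectral projection of $\Gamma$ onto its eigenvalues larger than $\varepsilon$. Then $D=\E\|I-\Pi(G)\|_{\rm HS}^2$ is the expected number of the remaining eigenvalues, and \eqref{eq:ent} gives
\[
d\ge D(\varepsilon-1-\log\varepsilon)\ge cD\log\frac1{\delta s}.
\]
It remains to show $D\ge cN$. Since $f$ is even, $\E\nabla f(G)=0$. As $\Gamma\succeq\varepsilon\Pi$, \eqref{eq:pair} and \eqref{eq:start} imply
\[
s\,\E\tr[M(U)\Pi(V)]\le1/4.
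\]
If $s\ge10$, then \eqref{eq:key1} with $t=2$ gives $D\ge cN$. If $s<10$, take $r=1/2$. Then $\E\tr M(G)=1/2$, and the Hermite expansion gives $\E\|M(G)\|_{\rm HS}^2\le\beta\max_jj(j-1)4^{1-j}\le\beta$. By the Cauchy--Schwarz inequality, $1/4\ge1/2-\sqrt{\beta D}$. Hence $D\ge1/(16\beta)\ge cN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $s=1$, then $1/L\le\sqrt e/\beta$ and \eqref{eq:PV} suffices. Let $s>1$, and put $a=\delta s$, $b=\rho s$ and $z=(b-a)(1+b)$. Since $s^{\rho^2}=b^{\rho^2}\rho^{-\rho^2}\le2(1+b)$,
\[
(\rho-\delta)^2\beta^{-\rho^2}L^{\rho^2-1}=N(b-a)^2s^{\rho^2}e^{-b^2/2}\le CN\oP(a)\,z^2e^{-(b^2-a^2)/2}.
\]
We have $z\le2(1-\delta)s^2$ and $z\le1+2(b^2-a^2)$. So the right-hand side is at most $C\theta^2N\oP(a)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Homogeneity enters part (1) only through Euler's identity. For a convex Lipschitz $F$ with $m(F)>0$, the same proof bounds $\P\{F(G)\le\E F(G)-(1-\delta)m(F)\}$, with $\beta$ and $L$ normalized by $m(F)^2$.
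\end{remark}

\section{Optimality of the estimates}

The extremal functions are sums of about $1/(\beta s^4)$ independent maxima. We first check that this number is bounded below. The use of nearly orthogonal gradients is in the spirit of \cite{DEZ}.

\subsection{The range of the parameters}

\begin{lemma}\label{lem:range}
Every sublinear $f$ satisfies $\beta(f)\log^2(e+1/L(f))\le C$.
\end{lemma}

\begin{proof}
Normalize $\E f(G)=1$, and write $\beta=\beta(f)$, $L=L(f)$ and $b=\E|\nabla f(G)|^2\ge L$. Talagrand's $L^1$--$L^2$ inequality \cite{T}, in the form of \cite[Corollary 2.4]{PTV}, and the Poincar\'e inequality give
\begin{equation}\label{eq:tal}
\beta\le Cb/\log(eb/L).
\end{equation}
From $f(x)\ge\langle x,\nabla f(y)\rangle_+$ we get $|\nabla f|^2\le2\pi$. So $b\le2\pi$, and the event $\{|\nabla f(G)|^2\ge b/2\}$ has probability at least $b/(4\pi)$.

Let $Y_1,\dots,Y_k$ be independent copies of $\nabla f(G)$ conditioned on this event. For $i\ne j$ we have $\E|\langle Y_i,Y_j\rangle|\le(4\pi/b)^2L$. If $k\le c\sqrt{b^3/L}$, a union bound gives a realization in which all these inner products are at most $b/4$. Then $|Y_i-Y_j|^2\ge b/2$. Since $\max_j\langle x,Y_j\rangle\le f(x)$, Sudakov's inequality gives $b\log k\le C$. Thus $b^3/L\le Ce^{C/b}$, and so $b\log(eb/L)\le C$.

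By \eqref{eq:tal}, $\beta\le C/\log^2(eb/L)$, which proves the lemma if $b\ge\sqrt L$. If $b<\sqrt L$, use $\beta\le b\le\min\{\sqrt L,2\pi\}$.
\end{proof}

\subsection{Sums of independent maxima}
Let $W_l$ denote either $\max_{i\le l}(g_i)_+$ or $\max_{i\le l}|g_i|$, where the $g_i$ are independent standard normal variables, and let $\mu_l=\E W_l$. The Gumbel limit theorem for Gaussian maxima, with convergence of moments \cite[Chapters 1 and 2]{R}, gives
\begin{equation}\label{eq:evt}
l\,\oP(\mu_l)\asymp1,\qquad\Var W_l\le C/\mu_l^2,\qquad l\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We construct $f_2$. For $f_1$, replace absolute values by positive parts throughout. Let $l$ be the least integer with $\mu_l\ge s$. Then $l\ge2$, and $l\,\oP(s)\asymp1$ by \eqref{eq:evt}. By Lemma \ref{lem:range},
\[
N/l\asymp N\oP(s)\asymp1/(\beta s^4)\ge c.
\]
Let $k=\lceil C_1N/l\rceil$, so that $kl\asymp N$, and define $f_2(x)=\sum_{j\le k}\max_{i\le l}|x_{ij}|$ on $\R^{kl}$. Each partial derivative has $L^1$-norm at most $1/l$, and $\E f_2(G)=k\mu_l\ge ks$. If $C_1$ is large enough, then
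\[
L(f_2)\le\frac1{kls^2}\le\frac1{Ns^2}\le L,\qquad\beta(f_2)\le\frac C{ks^4}\le\beta.
\]

Write $P(\delta)=\P\{f_2(G)\le\delta\,\E f_2(G)\}$. Clearly $P(\delta)\ge\P\{|g|\le\delta s\}^{kl}$. This is the assertion for $\delta\le\delta_0:=1-1/(2s^2)$, where $\theta\ge1/2$. It also gives $P(\delta_0)\ge e^{-Ck}$.

The function $\Phi^{-1}\circ P$ is concave by Ehrhard's inequality \cite{E}. It is at least $-C\sqrt k$ at $\delta_0$. It is nonnegative at $1$, since the median of a convex function of $G$ is at most its mean \cite{K}. Therefore, for $\delta_0\le\delta<1$,
\[
P(\delta)\ge\Phi(-2C\theta\sqrt k)\ge ce^{-C'\theta^2k}.
\]
Since $k\le CN\oP(\delta s)$, the proof is complete.
\end{proof}

\section{Applications to unconditional norms}

In this section $\|\cdot\|$ is $1$-unconditional, $\E\|G\|=1$, and $d=-\log\P\{\|G\|\le\delta\}$.

\subsection{The $w^{1,1}$-position}
Here $L$ can be larger than it is for $\|\cdot\|_\infty$, by a factor of up to $\log n$. We compensate by writing $|g|$ as a convex function of a Gaussian variable. Coordinatewise convex changes of variables were used for related purposes in \cite{PV,V}.

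Define $\chi:\R\to(0,\infty)$ by $\oP(\chi(y))=\oP(y)/2$. Then $\chi(g)$ has the law of $|g|$. The function $\chi$ is increasing and convex, because its inverse $a\mapsto\Phi^{-1}(\gamma_1[-a,a])$ is concave by Ehrhard's inequality. From $\int_y^{\chi(y)}h=\log2$ we get
\begin{equation}\label{eq:chi}
0<\chi'(y)=\frac{h(y)}{h(\chi(y))}\le1,\qquad\chi(y)\ge y+\frac{\log2}{1+\chi(y)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unc}(1)]
Let $\mu=\E\|G\|_\infty$, write $\E|\partial_i\|G\||=A/n$, and put $J=A\mu$. By \cite[Lemma 3.1]{PTV},
\[
\|x\|\ge\frac An\sum_i|x_i|,\qquad\frac c\mu\le A\le\sqrt{\pi/2}.
\]
If $\delta\le A/4$, we bound the Gaussian density by its maximum and obtain
\[
e^{-d}\le\frac{(2n\delta/A)^n}{(2\pi)^{n/2}\,n!}\le\Big(\frac{3\delta}A\Big)^n.
\]
As $A/(3\delta)\ge\max\{4/3,c/(\delta\mu)\}$, this gives $d\ge cn\log(2+1/(\delta\mu))$, which suffices.

Let $\delta>A/4$, so that $\delta\mu\ge c$. The assertion is trivial if $n\oP(\delta\mu)$ is bounded by a constant. By \eqref{eq:tail} and \eqref{eq:evt}, we may therefore assume that $n$ and $(1-\delta)\mu^2$ exceed a large constant. We must prove $d\ge cn\oP(\delta\mu)$. Set
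\[
s^2=\mu^2-4\log J,\qquad N=c_0n/J^2.
\]
Since $c\le J\le C\mu$, we have $s\asymp\mu$, $s\ge10$ and $(1-\delta)s^2\ge20$. By \eqref{eq:evt}, $e^{s^2/2}\asymp n/(\mu J^2)$. For small $c_0$, Lemma \ref{lem:range} now gives
\begin{equation}\label{eq:par}
L(\|\cdot\|)=\frac{A^2}n\le\frac1{Ns^2},\qquad\beta(\|\cdot\|)\le\frac C{\mu^4}\le\frac{e^{s^2/2}}{Ns^3}.
\end{equation}

Let $F(x)=\|\chi(x)\|$, with $\chi$ acting on each coordinate. The norm is monotone on the positive orthant, so $F$ is convex and Lipschitz. Also $F(G)$ has the law of $\|G\|$. We have $\partial_iF(x)=u_i(x)\chi'(x_i)$, where $u(x)$ is the gradient of the norm at $\chi(x)$. Both factors are nonnegative and nondecreasing in $x_i$, and $\E u_i(G)=A/n$. Chebyshev's association inequality gives
\[
cA/n\le\E\,\partial_iF(G)\le A/n.
\]
Moreover $m(F)\le\E\langle\chi(G),u(G)\rangle=1$, since $y\chi'(y)\le\chi(y)$. Thus $F$ satisfies \eqref{eq:hyp}.

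Let $S$ be the transport map onto $K=\{F\le\delta\}$, a set of measure $e^{-d}$. Put $X=\chi(S(G))$. For any $r\in(0,1)$ the field $v=T_r\nabla F$ has nonnegative coordinates, and $\langle v(G),X\rangle\le\|X\|\le\delta$. Writing $E=\E\langle v(G),S(G)\rangle$, we get from \eqref{eq:chi} and the Cauchy--Schwarz inequality
\[
\delta\ge E+\log2\sum_i\E\frac{v_i(G)}{1+X_i}\ge E+\frac{cA^2}{A+\delta}\ge E+\frac{c_1A^2}\delta,
\]
where we may take $c_1\le1/16$. On the other hand, \eqref{eq:convex} gives $\delta\ge E+1-m(F)$. Average these two inequalities with weights $1-\delta$ and $\delta$, and put
\[
y=\delta s,\qquad b=c_1(1-\delta)A^2s^2\le y^2.
\]
The result is $y\ge sE+y(1-m(F))+b/y$. By \eqref{eq:key2}, for $1\le t\le y$,
\begin{equation}\label{eq:gain}
y\ge t+\frac by-\frac1t\bigg(1+C\sqrt{\frac d{N\oP(t)}}\bigg).
\end{equation}

We claim that $d\ge cN\oP(y)e^{b/4}$. If $b\le16$, this is Theorem \ref{thm:main} with the bounds \eqref{eq:par}. If $b>16$, take $t=y-b/(2y)\ge y/2>2$. The bracket in \eqref{eq:gain} is then at least $tb/(2y)\ge4$. Hence $d\ge cN\oP(t)$, and the claim follows from \eqref{eq:tail}.

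Finally, $\oP(y)\asymp J^{2\delta^2}\oP(\delta\mu)$ and $b\asymp(1-\delta)J^2$. Therefore
\[
d\ge cn\oP(\delta\mu)\exp\Big((1-\delta)\big(cJ^2-2(1+\delta)\log J\big)\Big)\ge c'n\oP(\delta\mu).\qedhere
\]
\end{proof}

\subsection{The position of minimal $M$ and the $\ell$-position}

\begin{proof}[Proof of Theorem \ref{thm:unc}(2)]
By unconditionality, $0\le G_i\partial_i\|G\|\le\|G\|$. Chebyshev's association inequality gives $\E|\partial_i\|G\||\le\sqrt{\pi/2}\,\E[G_i\partial_i\|G\|]$. In the position of minimal $M$ the last expectation is $1/n$. In the $\ell$-position it is at most
\[
\frac2n\,\E\|G\|^2+\P\{\|G\|\le1/2\}\le\frac Cn,
\]
by the bound of \cite[Theorem 1.3]{PTV} quoted in the Introduction. In view of Lemma \ref{lem:range}, Theorem \ref{thm:main} applies with $L=C/n$ and $\beta=C/\log^2n$. For large $n$ this gives $e^{s^2/2}\asymp n/\log^{3/2}n$, and
\[
N\oP(\delta s)\ge\frac{cn}{s^3}e^{-\delta^2s^2/2}\ge c'\big(n/\log^{3/2}n\big)^{1-\delta^2}.
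\]
This proves the assertion when $n$ is large and $\theta=1$. In the remaining cases the last expression is bounded, and the assertion is trivial.
\end{proof}

\end{document}
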